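# Detecting small changes in the trend of heteroscedastic time series: optimal rates under strong mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the trend of a heteroscedastic, strongly mixing time series must be from a constant before any test can notice. The minimax detection rate is obtained as a function of the number of moments, the mixing rate, the smoothness of the trend and the smoothness of the variance. Under short-range dependence there are three regimes. In the first, the rate is that of Gaussian white noise. In the other two it is polynomially slower, because stationary noise can reproduce a random trend exactly. Our bounds match up to constants, except on one strip of parameters where they differ by a logarithm. For arbitrary heteroscedasticity we also find the rate under infinite variance, long memory and a growing number of change points. Finally, we give an asymptotically normal test that estimates no nuisance parameter and is rate optimal for piecewise Lipschitz trends.

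## 1 Introduction

Whether the mean of a time series stays constant is a basic question of change point analysis [1]. For observations
$$X_i=\mu(i/n)+e_i,\qquad i=1,\dots,n,$$
the hypothesis is $\mathbb H$: $\mu$ is constant. Much recent work seeks tests that remain valid when the errors are both dependent and non-stationary. Examples are Zhou [19], Górecki, Horváth and Kokoszka [4], Heinrichs and Dette [6], and Heinrichs and Mies [7]. Quadratic statistics for dependent errors appear in Juhl and Xiao [10] and in Zhang and Wu [18]. Multiscale tests are studied by Khismatullina and Vogt [11], and by Köhne and Mies [12], who attain the optimal rate for a single bump under sub-Gaussian tails.

Our starting point is Schmidt [17], who takes $e_i=\sigma(i/n)Y_i$ with $(Y_i)$ stationary and strongly mixing. Her statistic compares the means of consecutive blocks and converges to
$$G(\mu)=\int_0^1\!\!\int_0^1|\mu(x)-\mu(y)|\,dx\,dy .$$
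Her test therefore detects every fixed change, smooth or abrupt.

These papers give sufficient conditions for particular tests. They leave open how small $G(\mu)$ may be before detection becomes impossible. For Gaussian white noise and a trend of smoothness $\beta$, Ingster [9] found the rate $n^{-2\beta/(4\beta+1)}$. Guerre and Lavergne [5] extended it to independent heteroscedastic errors when $\beta\ge1/4$; see also Horowitz and Spokoiny [8]. We know of no corresponding result for mixing errors.

Suppose that the errors have $p$ moments and mixing coefficients of order $k^{-a}$, and that the variance function has smoothness $\nu\ge0$. Put
$$q=\frac{p(a+1)}{p+a},\qquad \gamma=1-\frac1q,\qquad \theta=\frac{(a+2)\gamma}{2}.\tag{1.1}$$
Under the classical short-range condition $a(1-2/p)>1$, we show that the detection rate is
$$\rho_n=\max\Big\{n^{-\frac{2\beta}{4\beta+1}},\; n^{-\frac{\beta(a+1)}{2\beta+a+1}},\; n^{-\frac{\beta\theta}{\theta+(\beta-\nu/q)_+}}\Big\},\tag{1.2}$$
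up to a logarithm on one strip of parameters. The second term is the cost of dependence. The third comes from an interaction of dependence, heavy tails and heteroscedasticity. For $\nu=0$ we also obtain the rate when the short-range condition fails.

The optimal tests multiply truncated means of separated blocks. Truncation weakens the effect of dependence, but it turns a varying variance into a spurious trend. We remove this trend by using a different truncation level at each time scale. The lower bounds construct stationary sequences with constant mean whose law is exactly a mixture of alternatives.

Several ingredients are borrowed. Deleting the diagonal of a quadratic statistic is the device of [5]. Like Schmidt, we use the coupling of Peligrad [14]. The exponent $q$ comes from the Fuk–Nagaev inequality of Rio [16], and the telescoping over levels resembles multilevel Monte Carlo [3]. Hiding a mean in rare large values is standard in mean estimation [2]. The lower bounds are also related to the ill-posedness of long run variance estimation [15].

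Section 2 states the results and defines the tests. Section 3 outlines the proofs, and Section 4 discusses extensions and open cases. Complete proofs are in Appendix A. Appendix B lists the results we quote.

## 2 Main results

### 2.1 Basic definitions and assumptions

For a sequence $(e_i)$, let $\alpha(k)$ be the supremum of $|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|$ over all $j$, all $A\in\sigma(e_i:i\le j)$ and all $A'\in\sigma(e_i:i\ge j+k)$. Fix $M\ge1$, $1<p<\infty$ and $a>0$, and consider the conditions

- **(A1)** $\mathbb Ee_i=0$ and $\|e_i\|_p\le M$ for all $i$;
- **(A2)** $\alpha(k)\le Mk^{-a}$ for all $k\ge1$.

We have $1<q<a+1$. The inequality $q>2$ is equivalent to $a(1-2/p)>1$ and implies $a>1$.

**Definition 2.1.** The class $\mathcal E_0$ consists of all arrays $(e_1,\dots,e_n)$ satisfying (A1) and (A2).

For $0<\nu\le1$, the class $\mathcal E_\nu$ consists of the arrays $e_i=Y_i(i/n)$, where $(Y_i(\cdot))_{i\in\mathbb Z}$ is a stationary sequence of random functions with the following properties. The sequence satisfies (A2), and each $Y_i(x)$ satisfies (A1). Moreover, $[0,1]$ splits into at most $M$ intervals on each of which $\|Y_0(x)-Y_0(y)\|_p\le M|x-y|^\nu$.

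Thus $\mathcal E_\nu$ is a class of piecewise locally stationary errors. It contains $e_i=\sigma(i/n)Y_i$ with piecewise $\nu$-Hölder $\sigma$. Schmidt's model has $\nu=1$, while $\mathcal E_0$ allows any bounded variance function.

**Definition 2.2.** Let $\beta>0$, $k=\lceil\beta\rceil-1$ and $0<\Delta\le1$. A trend $\mu$ belongs to $\mathcal T(\beta,\Delta)$ if $[0,1]$ splits into intervals of length at least $\Delta$ such that, on each interval, the derivatives of orders $1,\dots,k$ are bounded by $1$ and $|\mu^{(k)}(x)-\mu^{(k)}(y)|\le|x-y|^{\beta-k}$. The jumps between intervals may have any height.

The minimax risk over all tests $\phi$ is
$$\mathcal R_n(\rho)=\inf_\phi\Big\{\sup_{\mu\text{ constant},\ e\in\mathcal E_\nu}\mathbb E\phi\;+\sup_{\mu\in\mathcal T(\beta,\Delta),\ G(\mu)\ge\rho,\ e\in\mathcal E_\nu}\mathbb E(1-\phi)\Big\}.$$
We call $\rho_n$ the *detection rate* if
$$\text{(L)}\quad\lim_{c\to0}\liminf_{n}\mathcal R_n(c\rho_n)=1\qquad\text{and}\qquad\text{(U)}\quad\lim_{C\to\infty}\limsup_{n}\mathcal R_n(C\rho_n)=0 .$$

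### 2.2 The detection rate under short-range dependence

Define
$$s_1=\frac{4\beta-1}{4\beta+1},\qquad s_2=\frac{2\beta}{2\beta+a+1},\qquad s_3=\frac{(\beta-\nu/q)_+}{(\beta-\nu/q)_++\theta},\qquad s=\max(s_1,s_2,s_3).$$
Then (1.2) equals $n^{-\beta(1-s)}$, and $n^s$ is the block length of the optimal test.

**Theorem 2.3.** *Let $q>2$, $\beta>0$ and $0\le\nu\le1$, and let $\Delta$ be fixed.*

1. *The sequence $\rho_n=n^{-\beta(1-s)}$ satisfies (L). This remains true if the errors are restricted to the form $\sigma(i/n)Y_i$ with $(Y_i)$ stationary and $1/2\le\sigma\le2$.*
2. *It satisfies (U), except possibly when $s=s_2$ and $\nu<\beta a/(a+1)$. In that case $\rho_n\log n$ satisfies (U).*

The exception does not occur for $\nu=0$, since $\theta<(a+1)/2$ gives $s_3>s_2$. It does not occur for $\nu\ge1/4$ either, since $s_2\ge s_1$ is equivalent to $\beta\le(a+1)/(4a)$. For $\nu\ge1/4$ the proof also shows that the third term of (1.2) can be dropped, so heteroscedasticity then costs nothing.

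**Corollary 2.4.** *The white noise rate $n^{-2\beta/(4\beta+1)}$ is the detection rate for every pair $(p,a)$ with $a(1-2/p)>1$ if and only if*
$$\beta\ge\tfrac12\qquad\text{and}\qquad\beta+\nu\ge\tfrac34 .$$

**Example 2.5.**

1. Let $p=6$, $a=2$ and $\beta=1/4$. The white noise rate is $n^{-1/4}$. The detection rate is $n^{-3/14}$ for $\nu=1$ and $n^{-10/49}$ for $\nu=0$.
2. Geometrically mixing errors, such as the ARMA and GARCH processes in [17], satisfy (A2) for every $a$. If $p>2$ and $\beta>1/4$, the white noise rate is then attainable under arbitrary heteroscedasticity.

### 2.3 Heavy tails, long memory and frequent change points

For $\nu=0$ we can drop the short-range condition and let the change points come close together. Put $\bar\gamma=\min(\gamma,1/2)$.

**Theorem 2.6.** *Let $\nu=0$, $q\ne2$, $\beta>0$ and $n\Delta_n\to\infty$. The detection rate over $\mathcal T(\beta,\Delta_n)$ is*
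$$\rho_n=\max\big\{(n\ell_n)^{-\bar\gamma/2},\ \ell_n^{-\theta}\big\},$$
*where*
$$\ell_n=\min(n^{s},n\Delta_n),\qquad s=\max\Big\{\frac{2\beta-\bar\gamma}{2\beta+\bar\gamma},\ \frac{\beta}{\beta+\theta}\Big\}.$$
*If the trends are restricted to step functions and $\Delta_n\to0$, the same formula holds with $\ell_n=n\Delta_n$. The lower bounds hold already for errors of the form $\sigma(i/n)Y_i$.*

For example, take piecewise Lipschitz trends with $\Delta$ fixed. The rate is $n^{-2/5}$ if $a(1-2/p)>1$, and it is polynomially slower if $a(1-2/p)<1$. The classical condition for the central limit theorem thus marks the boundary for detection at the white noise rate.

### 2.4 The optimal tests

Let $b\ge4$ be a power of two and put $\ell=\lfloor n/b\rfloor$. Block $j$ consists of the first $\ell$ indices $i$ for which $i/n$ lies in the cell $I_j=((j-1)/b,j/b]$. Let $\hat\mu_j$ be the sample mean of block $j$ and $\bar X$ the overall sample mean. Set
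$$Z_j=\ell^{\bar\gamma}(\hat\mu_j-\bar X),\qquad \psi_t(x)=\max(-t,\min(x,t)).$$

For $0\le k\le R:=\log_2b-2$ and $d=2^k$, let $\xi_1,\dots,\xi_{b/d}$ be the averages of $\psi_t(Z_j)$ over consecutive groups of $d$ blocks. Reading indices cyclically, define
$$Q_k(t)=\frac db\sum_{i=1}^{b/d}\xi_i\,\xi_{i+2},\qquad Q_{R+1}(t)=0 .$$
For a base level $u>0$ and $t_k=2^{k/4}u$, put
$$Q=\sum_{k=0}^{R}\big[Q_k(t_k)-Q_{k+1}(t_k)\big].$$
Large changes are handled by
$$\Gamma=\max_{k\le n}\Big|\frac1{\sqrt n}\sum_{i\le k}(X_i-\bar X)\Big|,\qquad S=\frac1b\sum_{j=1}^b(|Z_j|-u)_+ .$$

Take $\ell\asymp n^s$ for Theorem 2.3. For Theorem 2.6 take $\ell\asymp\ell_n$, with $b\Delta_n$ above a large constant. With large constants $L$ and $\Lambda$, let
$$\eta=\ell^{\bar\gamma}\rho_n,\qquad u=\begin{cases}L\eta\,\ell^{a/2},&q>2,\\ \eta^{-1/(q-1)},&q<2.\end{cases}\tag{2.1}$$

- The test for Theorem 2.3 rejects if $Q>\Lambda\eta^2$ or $\Gamma>\Lambda$. In the exceptional case, $\eta$ is replaced by $\eta\log n$.
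- The test for Theorem 2.6 rejects if $Q_0(u)>\Lambda\eta^2$ or $S>\Lambda\eta$.

### 2.5 The asymptotic test

The thresholds above depend on the error class. For blocks of length at least of order $\sqrt n$, this can be avoided.

Let $b\asymp n^{1-s}$ with $1/2\le s<1$. Compute $\hat\mu_j$ from only the first $\lfloor\ell(1-1/\log n)\rfloor$ indices of block $j$. With $u=b^{1/4}$ and $\xi_j=\psi_u(\sqrt\ell(\hat\mu_j-\bar X))$, define
$$T_n=\frac{\sum_{j=1}^b\xi_j\xi_{j+1}}{\big(\sum_{j=1}^b\xi_j^2\xi_{j+1}^2\big)^{1/2}} .$$

**Theorem 2.7.** *Let $q>2$ and let the errors belong to $\mathcal E_0$.*

1. *If $\mathbb H$ holds and $\liminf_n\min_j\ell\operatorname{Var}(\hat\mu_j)>0$, then $T_n\to\mathcal N(0,1)$ in distribution.*
2. *Let $\beta\ge3/4$, $s=s_1$ and $\mu_n\in\mathcal T(\beta,\Delta)$ with $\Delta$ fixed. If $n^{2\beta/(4\beta+1)}G(\mu_n)\to\infty$, then $T_n\to\infty$ in probability.*

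With $s=3/5$, the test that rejects for large $T_n$ is therefore rate optimal for piecewise Lipschitz trends. Rejecting also when $\Gamma>\log n$ leaves the asymptotic level unchanged and gives consistency against every càdlàg trend with $G(\mu)>0$.

The variance condition holds in Schmidt's model. Her heteroscedastic test assumes $p>4$, $a>6$ and a piecewise Lipschitz $\sigma$. It estimates the long run variance, the centring term and the limit variance. Theorem 2.7 needs none of these assumptions or estimators.

## 3 Outline and main ideas of the proofs

Constants $C$ may change from line to line. All $O_{\mathbb P}$ bounds are uniform over the classes considered. For vectors in $\mathbb R^b$ we write $\langle x,y\rangle=b^{-1}\sum x_jy_j$, $\|x\|_v=(b^{-1}\sum|x_j|^v)^{1/v}$ and $\|x\|=\|x\|_2$.

Let $\bar\mu=n^{-1}\sum\mu(i/n)$ and $f=\ell^{\bar\gamma}(\mu-\bar\mu)$. Then
$$Z_j=m_j+N_j-\zeta .$$
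Here $m_j$ and $N_j$ are the averages of $f(i/n)$ and $\ell^{\bar\gamma}e_i$ over block $j$, and $\zeta=\ell^{\bar\gamma}\bar e$.

With $z_j=\psi_t(Z_j)$ we can write $Q_k(t)=\langle z,K_kz\rangle$. For $k\le R$, the matrix $K_k$ is symmetric and stochastic, and it links only blocks at cyclic distance below $3\cdot2^k$. Put $K_{R+1}=0$ and $D_k=K_k-K_{k+1}$. Then $D_k$ has operator norm at most $2$, and $\sum_kD_k=K_0$.

### 3.1 The effect of truncation

A block mean has the tails of a mean of independent variables with $q$ moments.

**Proposition 3.1.** *Let $q\ne2$, $e\in\mathcal E_0$ and $\lambda=\ell^{1-q/\min(q,2)}$. For every $r\ge q$,*
$$\mathbb P(|N_j|>x)\le C_r(x^{-r}+\lambda x^{-q}),\qquad x>0 .$$
*Hence, with $h(t)=t^{1-r}+\lambda t^{1-q}$,*
$$t\,\mathbb P(|N_j|>t)+\mathbb E(|N_j|-t)_+\le Ch(t).\tag{3.1}$$
*If $q>2$, $t\ge\log n$ and $n$ is large, (3.1) also holds with $h(t)=(\log n)^{q-1}\lambda t^{1-q}$.*

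In particular, $N_j$ has bounded moments of every order below $q$. Applied to the whole sample, the proposition gives $\zeta=O_{\mathbb P}(b^{-\bar\gamma})$.

Truncation creates the spurious trend $B_j(t)=\mathbb E\psi_t(N_j)$. It is as smooth as the errors, so $D_k$ nearly removes it at fine scales.

**Proposition 3.2.** *We have $|B_j(t)|\le Ch(t)$. If $q>2$, $\nu\le1/2$ and $e\in\mathcal E_\nu$, then for $0\le k\le R$,*
$$\|D_kB(t)\|^2+|\langle B(t),D_kB(t)\rangle|\le C(2^k/b)^{2\nu}h(t)^2 .$$

### 3.2 The effect of dependence

Let $\xi_i^\circ$ and $Q_k^\circ(t)$ be defined like $\xi_i$ and $Q_k(t)$, with $\zeta$ replaced by $0$. Put $F_j(t)=\mathbb E\psi_t(m_j+N_j)$ and $w^2=\max_i\operatorname{Var}(\xi_i^\circ)$.

**Proposition 3.3.** *For $d=2^k\le b/4$,*
$$\mathbb E\big|Q_k^\circ(t)-\langle F(t),K_kF(t)\rangle\big|\le C\Big\{t^2(d\ell)^{-a}+\sqrt{d/b}\,\big(w^2+w\|F(t)\|\big)\Big\},\tag{3.2}$$
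$$|Q_k(t)-Q_k^\circ(t)|\le2|\zeta|\,\frac db\sum_i|\xi_i^\circ|+\zeta^2 .\tag{3.3}$$
*Moreover, $w^2\le C(1+t^2\ell^{-a})/d$ if $q>2$, and $w^2\le Ct^{2-q}$ if $q<2$.*

For $q>2$, the finest scale thus contributes three errors: $b^{-1/2}$, $u^2\ell^{-a}$ and $b^{-2\nu}h(u)^2$. Balancing them over $u\ge1$ leads to (1.2). The levels $t_k$ are chosen so that the coarser scales add no more than this.

### 3.3 The contribution of the trend

The next result shows that products of nearby blocks retain most of the signal.

**Proposition 3.4.** *Let $\mu\in\mathcal T(\beta,\Delta)$ and let $b\Delta$ exceed a constant depending on $\beta$. For $0<u\le\infty$, put $x_j=\psi_u(m_j)$. Then, for $v,i\in\{1,2\}$,*
$$\|\psi_u\circ f\|_{L^v}\le2\|x\|_v+C\kappa,\qquad \frac1b\sum_jx_jx_{j+i}\ge\frac34\|x\|^2-C\kappa^2,$$
*where $\kappa=\ell^{\bar\gamma}b^{-\beta}$. For step functions we may take $\kappa=0$.*

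### 3.4 Hiding a trend in the noise

Let $\varphi$ be either the indicator of $[1/3,2/3)$ or a non-zero smooth function with values in $[0,1]$ and support in $[1/3,2/3]$.

Attach to each $k\in\mathbb Z$ a uniform variable $U_k$ and a symmetric sign $\epsilon_k$, all independent. Call $k$ a centre if $U_k$ is the largest of the $U_{k'}$ with $|k'-k|\le3\ell$. Define
$$V(x)=\sum_{\text{centres }k}\epsilon_k\,\varphi\big((x-k)/\ell\big).$$
This process is centred, bounded by $1$ and stationary under integer shifts. Its restrictions to sets more than $7\ell$ apart are independent.

**Proposition 3.5.** *The following hold for every sufficiently small constant $c>0$.*

1. *Let $(\varepsilon_i)$ be i.i.d. standard normal and independent of $V$. Then $c\varepsilon_i+c^2\ell^{-(a+1)/2}V(i)$ satisfies (A1) and (A2).*
2. *Let $\ell^{-a/2}\le\delta\le1$, with $\delta=1$ if $\varphi$ is the indicator. There is a stationary sequence $J$, independent of $V$, with mean $\bar J\asymp\delta^{-\gamma}\ell^{-\theta}$, such that both $2(J_i-\bar J)$ and $(1+c\delta V(i))J_i-\bar J$ satisfy (A1) and (A2).*
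3. *Let $\ell\le n\le\ell^{a+1}$. There is a stationary sequence $J$, independent of $V$, with mean $\bar J\asymp(n\ell)^{-\gamma/2}$, such that $2(J_i-\bar J)$ satisfies (A1) and (A2). The law of $((1+cV(i))J_i)_{i\le n}$ is within $Cc^2$ in total variation of that of a stationary sequence satisfying (A1) and (A2) after centring. Here $C$ does not depend on $c$.*

To see how part 2 is used, write $\sigma_i=1+c\delta V(i)$. Unconditionally, $\sigma_iJ_i$ is stationary and satisfies $\mathbb H$. Given $V$, the same data equal $\sigma_i\bar J+\sigma_i(J_i-\bar J)$, a non-constant trend plus heteroscedastic errors. No test can separate the two descriptions.

## 4 Extensions

### 4.1 Other distances and unknown smoothness

The upper bound in Theorem 2.3 is proved for the distance $\inf_c\|\mu-c\|_{L^2}$, and $G(\mu)\le2\inf_c\|\mu-c\|_{L^1}$. The theorem therefore holds for every $L^v$ distance with $1\le v\le2$.

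If $\beta$ is unknown, put
$$\eta_b=\log n\cdot\max\big\{b^{-1/4},\ \ell^{-a/2},\ \ell^{1/2-\theta}b^{-\nu/q}\big\}$$
and compute $Q$ for every dyadic $b$ with $\eta_b\le1$. Reject if $\Gamma>\Lambda$, or if $Q>\eta_b^2\log^2n$ for some $b$. Under $\mathbb H$, the bounds in Section A.2 give $\mathbb E(|Q|;\,\sqrt n|\bar e|\le\Lambda)\le C\eta_b^2$, so a union bound controls the level. This single test satisfies (U) with $\rho_n\log^2n$ for every $\beta$.

No such adaptation to $a$ is possible. The alternatives obtained from Proposition 3.5(1) have i.i.d. Gaussian errors. A test that keeps its level under (A1) and (A2) pays the second term of (1.2) even when the actual errors are independent.

### 4.2 Remaining cases

We do not know whether the logarithm in the exceptional case of Theorem 2.3 is needed. For $q=2$ and $\nu=0$, monotonicity in $a$ gives the rate only up to a factor $n^{o(1)}$. The case $q\le2$ with $\nu>0$ is not treated.

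Our classes impose no lower bound on the variance, and for $p>2$ the least favourable sequence $J$ has small variance. Adding independent Gaussian noise to the data under both hypotheses shows that the lower bounds persist in $\mathcal E_\nu$ when the local long run variance is bounded below. The errors are then no longer of the form $\sigma(i/n)Y_i$. We leave open whether the third regime survives when both restrictions are imposed.

## Appendix A: Proofs

### A.1 Properties of the block statistics**Proof of Proposition 3.1.** First let $q>2$. By Theorem B.1, $|\operatorname{Cov}(e_i,e_{i+k})|\le Ck^{-a(1-2/p)}$, which is summable. Theorem B.2 then gives
$$\mathbb P(|N_j|>x)\le4\big(1+x^2/(Cr)\big)^{-r/2}+Cr^{q-1}\lambda x^{-q}.$$
This proves the first claim. For the last claim take $r=\log n$. If $x\ge\log n$ and $n$ is large, the first term is at most $4x^{-r/4}\le n^{-q}x^{-q}\le\lambda x^{-q}$.

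Now let $q<2$. It suffices to prove $\mathbb P(|e_1+\dots+e_\ell|>y)\le C\ell y^{-q}$ for $y\ge1$. Put $\tau=\lceil y^{q/(a+1)}\rceil$ and $H=\tau^{a/p}$, so that $\tau H\asymp y$ and $\tau^{a+1}\asymp y^q$.

Replacing each $e_i$ by $\psi_H(e_i)-\mathbb E\psi_H(e_i)$ changes the sum in $L^1$ by at most
$$C\ell H^{1-p}=C\ell H\tau^{-a}\asymp\ell y^{1-q}.$$
Sum the new variables in consecutive groups of length $\tau$, and treat the odd and even groups separately. Theorem B.3 replaces the group sums by independent ones at a further cost of $C\ell H\tau^{-a}$ in $L^1$.

By Theorem B.1, the variances of the group sums add up to at most
$$C\ell\int_0^1\max(z,\tau^{-a})^{-1/a-2/p}\,dz\le C\ell\,\tau^{1+2a/p-a}\asymp\ell y^{2-q}.$$
Here we used that $q<2$ is equivalent to $1/a+2/p>1$. The inequalities of Markov and Chebyshev give the tail bound. In both cases, (3.1) follows by integration. ∎

**Proof of Proposition 3.2.** Let $\chi(x)=x-\psi_t(x)$. Since $\mathbb EN_j=0$, we have $B_j=-\mathbb E\chi(N_j)$, and (3.1) gives $|B_j|\le Ch(t)$. This also settles the cases $\nu=0$ and $k=R$.

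Let $\nu>0$. Suppose that the cells $j\ne j'$ lie in the same interval of Definition 2.1, and that block $j'$ is block $j$ shifted by $i_0$. By stationarity, $N_{j'}$ has the law of
$$N'=\ell^{-1/2}\sum_{i\in\text{block }j}Y_i\big((i+i_0)/n\big).$$
The variable $N''=(N'-N_j)/|i_0/n|^\nu$ is a normalised sum of an array satisfying (A1) and (A2). It therefore obeys (3.1).

Let $A=\{\max(|N_j|,|N'|)>t\}$. Since $\chi$ is $1$-Lipschitz and vanishes on $[-t,t]$,
$$|B_j-B_{j'}|\le|i_0/n|^\nu\,\mathbb E(|N''|;A)\le|i_0/n|^\nu\big\{t\,\mathbb P(A)+\mathbb E(|N''|-t)_+\big\}\le C\Big(\frac{|j-j'|}b\Big)^\nu h(t).$$
Only $C2^k$ blocks are linked by $K_k$ across an endpoint of one of the intervals, including $0$ and $1$. Hence
$$\frac1b\sum_{j,j'}K_k(j,j')(B_j-B_{j'})^2\le C\big\{(2^k/b)^{2\nu}+2^k/b\big\}h(t)^2 .$$
The left side equals $2\langle B,(I-K_k)B\rangle$. By Jensen's inequality it also bounds $\|(I-K_k)B\|^2$. It remains to write $D_k=(I-K_{k+1})-(I-K_k)$. ∎

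**Proof of Proposition 3.3.** The groups with even index are separated by at least $d\ell$ observations. By Theorem B.3 there are independent $\xi_i^*$, distributed as $\xi_i^\circ$, with $\mathbb E|\xi_i^\circ-\xi_i^*|\le Ct(d\ell)^{-a}$. Each product then changes by at most $Ct^2(d\ell)^{-a}$ in $L^1$.

Expanding the independent variables around their means gives
$$\operatorname{Var}\Big(\sum_{i\text{ even}}\xi_i^*\xi_{i+2}^*\Big)\le C\sum_i\big\{w^4+w^2(\mathbb E\xi_i^*)^2\big\}\le C\,\frac bd\big(w^4+w^2\|F\|^2\big).$$
The odd groups are treated in the same way, which proves (3.2). The bound (3.3) follows from $|\xi_i-\xi_i^\circ|\le|\zeta|$.

Finally, $\operatorname{Var}\psi_t(m_j+N_j)\le\mathbb E\min(N_j^2,4t^2)$. This is at most $Ct^{2-q}$ if $q<2$, and at most $C$ if $q>2$. The covariance at block distance $i\ge2$ is at most $Ct^2((i-1)\ell)^{-a}$. For $q>2$ these covariances are summable, because $a>1$. ∎

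**Proof of Proposition 3.4.** For a function $g$, let $o_j(g)$ be its oscillation on $I_{j-1}\cup I_j\cup I_{j+1}$. Let $L_0$ be a large constant and assume $b\Delta\ge L_0$. Split each smooth piece of $\mu$ into intervals $I$ with lengths between $L_0/b$ and $2L_0/b$.

On each $I$, Taylor's formula gives a polynomial $P$ of degree below $\beta$ with $|f-P|\le CL_0^\beta\kappa$. Put $\tilde g=\psi_u\circ P$. By Markov's inequality for polynomials, $|P|\ge\frac12\sup_I|P|$ on a fixed fraction of $I$. Hence
$$\sup_I|\tilde g|^v\le C|I|^{-1}\int_I|\tilde g|^v .$$

The function $\tilde g$ has a bounded number of monotone stretches on $I$, so its variation there is at most $C\sup_I|\tilde g|$. Only a bounded number of triples of cells cross each endpoint of $I$. It follows that
$$\|o(\tilde g)\|_v^v\le\frac Cb\sum_I\sup_I|\tilde g|^v\le\frac C{L_0}\|\tilde g\|_{L^v}^v .$$
For $g=\psi_u\circ f$ and $L_0$ large, we obtain $\|o(g)\|_v\le\frac14\|g\|_{L^v}+C\kappa$.

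Each $x_j$ lies between the infimum and the supremum of $g$ on $I_j$. Thus $\|g\|_{L^v}\le\|x\|_v+\|o(g)\|_v$, and so
$$\|g\|_{L^v}\le\tfrac43\|x\|_v+C\kappa,\qquad \|o(g)\|\le\tfrac13\|x\|+C\kappa .$$
The second claim now follows from
$$\frac1b\sum_jx_jx_{j+i}=\|x\|^2-\frac1{2b}\sum_j(x_{j+i}-x_j)^2\ge\|x\|^2-\frac12\|o(g)\|^2 .\qquad∎$$

### A.2 The upper bound in Theorem 2.3

**Choice of parameters.** Put $A=\ell^{-a/2}$. We have $\eta\asymp\sqrt\ell\,b^{-\beta}$. The inequalities $s\ge s_1$, $s\ge s_2$ and $s\ge s_3$ give, in this order,
$$b^{-1/4}\lesssim\eta,\qquad A\lesssim\eta,\qquad b^{-\nu}\lambda A^{q-1}\lesssim\eta^q .\tag{A.1}$$
The one belonging to the largest $s_i$ is sharp up to constants, so $\eta\to0$ at a polynomial rate.

If $\nu\ge1/4$, the first two inequalities imply the third. Then $s=\max(s_1,s_2)$. Since $\mathcal E_\nu\subset\mathcal E_{1/4}$ in this case, we may assume $\nu\le1/4$.

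By (2.1) and (A.1), $u$ exceeds any prescribed constant if $L$ is large. We claim that
$$b^{-\nu}h(u)\lesssim\eta .\tag{A.2}$$
The term $b^{-\nu}\lambda u^{1-q}$ is controlled by (A.1). For the remaining term there are three cases.

- If $s>s_2$, then $u$ grows polynomially in $n$. Hence $u^{1-r}\le\eta$ for large $r$.
- If $s=s_2$ and $\nu\ge\beta a/(a+1)$, then $b^{-\nu}\lesssim A\asymp\eta$.
- In the exceptional case, we replace $\eta$ by $\eta\log n$. Then $u\ge\log n$, and (A.2) holds for the second form of $h$ in Proposition 3.1.

For both forms, $h(t_k)\le2^{-k(q-1)/4}h(u)$. Since $\nu\le1/4<(q-1)/4$, we conclude that
$$\sum_{k=0}^R(2^k/b)^\nu h(t_k)\lesssim\eta .\tag{A.3}$$

**The stochastic error.** Apply Proposition 3.3 to $Q_k(t_k)$ and $Q_{k+1}(t_k)$. As $uA=L\eta$,
$$t_k^2(d\ell)^{-a}\lesssim2^{k(1/2-a)}\eta^2,\qquad w^2\lesssim2^{-k}(1+2^{k/2}\eta^2),\qquad \|F(t_k)\|\le\|m\|+C2^{-k/4}.$$
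The last bound uses $|B_j(t)|\le C/t$. Summing (3.2) over $k$ gives at most a constant times
$$\eta^2+b^{-1/2}\big\{1+\eta\log b+(\log b+b^{1/4}\eta)\|m\|\big\}\lesssim\eta^2+\eta\|m\| .$$

The average in (3.3) has expectation at most $\|F(t_k)\|+w\le\|m\|+C2^{-k/4}$. Since $\zeta=O_{\mathbb P}(b^{-1/2})$, the terms (3.3) add up to $O_{\mathbb P}(b^{-1/2}(1+\|m\|\log b))$. Altogether,
$$Q=\sum_{k=0}^R\langle F(t_k),D_kF(t_k)\rangle+O_{\mathbb P}(\eta^2+\eta\|m\|).\tag{A.4}$$

**Behaviour under the hypothesis.** Here $m=0$ and $F=B$. Proposition 3.2, (A.3) and (A.4) give $Q=O_{\mathbb P}(\eta^2)$. Theorem B.2 gives $\Gamma=O_{\mathbb P}(1)$. The level is therefore as small as we wish if $\Lambda$ is large.

**Behaviour under the alternative.** If $\Gamma$, computed from the trend alone, exceeds $2\Lambda$, the test rejects with high probability. Suppose it does not. Then every sum of $\mu(i/n)-\bar\mu$ over consecutive indices is $O(\sqrt n)$.

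Let $\beta_0=\min(\beta,1)$. Averaging over an interval of length $y=n^{-1/(2\beta_0+2)}$ inside a smooth piece gives
$$\|\mu-\bar\mu\|_\infty\lesssim\frac1{y\sqrt n}+y^{\beta_0}\asymp n^{-\beta_0/(2\beta_0+2)} .$$
This is $o(u/\sqrt\ell)$, because $u/\sqrt\ell\gtrsim\rho_n\ell^{a/2}$ and $a>1$. Indeed, for $\beta\le1$ the inequality $s\ge s_2$ gives $\rho_n\ell^{a/2}\gtrsim n^{-\beta/(2\beta+a+1)}$. For $\beta>1$ we have $\rho_n\ell^{a/2}\gtrsim b^{-1/4}$ and $b=o(n)$.

Hence $|m_j|\le u/2$ for all $j$ when $n$ is large. Write $F(t_k)=m+g_k+B(t_k)$. As $\psi_t$ is the identity on $[-t,t]$,
$$|g_{k,j}|\le|m_j|\,\mathbb P(|N_j|>t_k/2)\le C|m_j|t_k^{-2}.$$
Fix $L$ so large that $\sum_k\|g_k\|\le\|m\|/24$. Since $\sum_kD_k=K_0$,
$$\sum_k\langle m+g_k,D_k(m+g_k)\rangle\ge\langle m,K_0m\rangle-\tfrac14\|m\|^2 .$$

By Proposition 3.2 and (A.3), the terms of (A.4) that contain $B(t_k)$ add up to $O(\eta^2+\eta\|m\|)$. Proposition 3.4, applied without truncation, now yields
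$$Q\ge\tfrac12\|m\|^2-O_{\mathbb P}(\eta^2+\eta\|m\|),\qquad \|m\|\ge\tfrac12\sqrt\ell\,\|\mu-\bar\mu\|_{L^2}-C\eta .$$
If $\|\mu-\bar\mu\|_{L^2}$ is a large multiple of $\eta/\sqrt\ell$, then $Q>\Lambda\eta^2$ with probability close to one. Since $G(\mu)\le2\|\mu-\bar\mu\|_{L^2}$, this proves (U). ∎

### A.3 The upper bound in Theorem 2.6

The choice of $\ell_n$ gives $\kappa\lesssim\eta$ in Proposition 3.4. We also have $b^{-\bar\gamma}\lesssim\eta^2$ and $\eta\to0$. We first check that, for $d=1$ and $t=u$,
$$u\to\infty,\qquad h(u)\lesssim\eta,\qquad u^2\ell^{-a}\lesssim\eta^2,\qquad b^{-1/2}w^2\lesssim\eta^2 .\tag{A.5}$$

If $q>2$, then $\lambda A^{q-1}\lesssim\eta^q$. This gives $\lambda u^{1-q}\lesssim\eta$ and $u^q\gtrsim\ell^{(a+2-q)/2}\ge\ell^{1/2}$. Thus $u^{1-r}\le A\lesssim\eta$ for large $r$. Moreover, $w$ is bounded.

If $q<2$, then $u^{1-q}=\eta$ and $u^{-q}\gtrsim\max(b^{-1/2},\ell^{-a/2})$. Both $u^2\ell^{-a}$ and $b^{-1/2}u^{2-q}$ are therefore $O(u^{2-2q})=O(\eta^2)$. This proves (A.5).

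Let $x_j=\psi_u(m_j)$. If $|m_j|\le u/2$, then $|F_j-B_j-x_j|\le|x_j|\,\mathbb P(|N_j|>u/2)$. Otherwise $|F_j-x_j|\le\mathbb E|N_j|\le C|x_j|/u$. Hence
$$\|F(u)-x\|\le C(\|x\|/u+\eta).$$
We also have $\mathbb E|\xi_j^\circ|\le|x_j|+C$. Propositions 3.3 and 3.4 now give $Q_0(u)=O_{\mathbb P}(\eta^2)$ under $\mathbb H$, and in general
$$Q_0(u)\ge\tfrac12\|x\|^2-O_{\mathbb P}(\eta^2+\eta\|x\|).\tag{A.6}$$

By (3.1), $b^{-1}\sum_j(|N_j|-u)_++|\zeta|=O_{\mathbb P}(\eta)$. Thus $S=O_{\mathbb P}(\eta)$ under $\mathbb H$, and the level is controlled. In general,
$$|m_j|\le2|x_j|+(|Z_j|-u)_++(|N_j|-u)_++|\zeta| ,$$
so that $\|m\|_1\le2\|x\|+S+O_{\mathbb P}(\eta)$.

Suppose that $G(\mu)$ is a large multiple of $\rho_n$. By Proposition 3.4 without truncation, $\|m\|_1$ is a large multiple of $\eta$. If $\|x\|\ge\|m\|_1/4$, the test rejects with high probability by (A.6). Otherwise it does so because $S\ge\|m\|_1/2-O_{\mathbb P}(\eta)$. ∎

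### A.4 The lower bounds

**Proof of Proposition 3.5.** In this proof, $C$ does not depend on $c$.

*A bound for the mixing coefficients.* Let $X_i$ be a fixed function of $V(i)$ and the $i$th term of a stationary sequence that is independent of $V$ and has mixing coefficients $\alpha_0$. Take events $A_-\in\sigma(X_i:i\le0)$ and $A_+\in\sigma(X_i:i\ge k)$. Let $\phi_\pm(v)$ be their probabilities when $V$ is replaced by the deterministic function $v$. Conditioning on $V$ gives
$$|\operatorname{Cov}(\mathbf 1_{A_-},\mathbf 1_{A_+})|\le\alpha_0(k)+|\operatorname{Cov}(\phi_-(V),\phi_+(V))| .$$
The last covariance vanishes for $k>7\ell$.

Let $\chi$ be the piecewise linear function equal to $0$ on $[-8\ell,8\ell]$ and to $1$ outside $[-9\ell,9\ell]$. Then $\phi_-(\chi V)$ is independent of the restriction of $V$ to $[0,\infty)$. Likewise, $\phi_+(\chi V)$ is independent of its restriction to $(-\infty,0]$. Therefore
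$$\operatorname{Cov}(\phi_-(V),\phi_+(V))=\operatorname{Cov}\big(\phi_-(V)-\phi_-(\chi V),\ \phi_+(V)-\phi_+(\chi V)\big).$$
Suppose that replacing $V$ by $\chi V$ always changes the conditional law of $X$ by at most $\varepsilon_*$ in total variation. We obtain
$$\alpha_X(k)\le\alpha_0(k)+\varepsilon_*^2\,\mathbf 1\{k\le7\ell\}.\tag{A.7}$$

*Part 1.* Here $\alpha_0=0$. The two conditional laws are Gaussian with covariance $c^2I$, and their means are at Euclidean distance at most $Cc^2\ell^{-a/2}$. Hence $\varepsilon_*\le Cc\,\ell^{-a/2}$, and (A.7) gives (A2). Condition (A1) is clear.

*The sequence $J$.* For an integer $1\le\tau\le\ell$, put $\pi=c\tau^{-a-1}$. Let $\omega_k$ be Bernoulli variables with mean $\pi$ and let $W_k$ be standard Brownian motions, all independent. Define
$$J_i=\tau^{a/p}\sum_{k=i-\tau+1}^{i}\omega_k\exp\Big(W_k\Big(1+\frac{i-k}\tau\Big)\Big).$$
Each $k$ with $\omega_k=1$ starts a cluster of length $\tau$. The number of clusters covering $i$ is binomial with mean $\tau\pi\le1$, so its $p$th moment is at most $C\tau\pi$. Thus
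$$\mathbb EJ_i^p\le Cc,\qquad \bar J\asymp c\,\tau^{-a(1-1/p)}=c\,\tau^{-(a+1)\gamma}.$$

We have $\alpha_J(k)=0$ for $k\ge\tau$. Deleting the clusters that start in $(-\tau,0]$ changes $(J_i)_{i\ge1}$ with probability at most $\tau\pi$, and makes it independent of $(J_i)_{i\le0}$. Hence $\alpha_J(k)\le2c\,k^{-a}$ for all $k$.

*Part 2.* Take $\tau=\lceil(\delta\ell^{1+a/2})^{1/(a+1)}\rceil\le\ell$. Then $\bar J$ has the stated order, and $\delta\pi\ell\le c\,\ell^{-a/2}$. By (A.7), it suffices to show $\varepsilon_*\le C\delta\pi\ell$.

The expected number of clusters that meet $[-9\ell,9\ell]$ is at most $C\pi\ell$. This settles the case $\delta=1$.

For smooth $\varphi$, let $g=\log\{(1+c\delta V)/(1+c\delta\chi V)\}$. It vanishes outside $[-9\ell,9\ell]$ and satisfies $|g|\le C\delta$ and $|g'|\le C\delta/\ell$. Multiplying cluster $k$ by $e^{g}$ amounts to shifting $W_k$ by the function that equals $t\,g(k)$ on $[0,1]$ and $g(k+\tau(t-1))$ on $[1,2]$.

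This shift has Cameron–Martin norm at most $C\delta$, since $\tau\le\ell$. It therefore changes the law of $W_k$ by at most $C\delta$ in total variation. Condition on $(\omega_k)$, sum over the clusters concerned and take expectations. This gives $\varepsilon_*\le C\delta\pi\ell$.

*Part 3.* Take $\tau=\lceil(n\ell)^{1/(2a+2)}\rceil\le\ell$. Let $J'$ be obtained from $J$ by multiplying each cluster by its own independent copy of $1+cV$. Then $J'$ is stationary, and the moment and mixing bounds for $J$ apply to it.

Consider the clusters that meet $[1,n]$. If no two of them start within $9\ell$ of each other, then $(1+cV)J$ and $J'$ have the same conditional law on $[1,n]$ given $(\omega_k)$. The complementary event has probability at most $Cn\ell\pi^2\le Cc^2$. ∎

**Proof of (L) in Theorems 2.3 and 2.6.** Suppose that a random choice of trend and error law lies in the alternative with probability at least $1-\varepsilon$. Suppose also that the resulting law of the data is within $\varepsilon$ in total variation of a law under $\mathbb H$. Then the minimax risk is at least $1-2\varepsilon$.

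Let $\ell\to\infty$ and $b=n/\ell\to\infty$. The variable $n^{-1}\int_0^n|V|$ has mean bounded away from zero and variance $O(1/b)$. Also, $V$ vanishes on at least half of $[0,n]$. Hence $G(V(n\,\cdot))$ is bounded away from zero with probability tending to one. We use four constructions.

1. *Ingster's construction.* Take errors $c\varepsilon_i$ and the trend $c^2(n\ell)^{-1/4}\sum_{j=0}^{\lfloor b\rfloor-1}\epsilon_j\varphi(bx-j)$. Under $\mu=0$, the likelihood ratio of the mixture has second moment at most $\cosh(Cc^2b^{-1/2})^{b}\le\exp(Cc^4)$. This hides a trend of size $(n\ell)^{-1/4}$.

2. Proposition 3.5(1) hides a trend of size $\ell^{-(a+1)/2}$.

3. In Proposition 3.5(2) take $\delta=b^{-\nu}$ and $\sigma(x)=1+c\delta V(nx)$. For smooth $\varphi$ and small $c$, this function is $\nu$-Hölder with constant at most $1$. Given $V$, the errors $\sigma(i/n)(J_i-\bar J)$ belong to $\mathcal E_\nu$. The hidden trend $\sigma\bar J$ has size $\delta\bar J\asymp b^{-\nu/q}\ell^{-\theta}$.

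4. For $\nu=0$ and $n\le\ell^{a+1}$, Proposition 3.5(3) hides in the same way a trend of size $(n\ell)^{-\gamma/2}$.

For smooth $\varphi$, each of these trends belongs to $\mathcal T(\beta,1)$ provided its amplitude is at most a small multiple of $b^{-\beta}$.

For Theorem 2.3, take $\ell=\lceil n^s\rceil$ and use construction $i$ when $s=s_i$. The hidden trend then has size $b^{-\beta}\asymp\rho_n$. If $s=s_3$, the third inequality in (A.1) is sharp. This gives $\delta\gtrsim\ell^{-a/2}/\lambda$, so Proposition 3.5(2) applies for large $n$.

For Theorem 2.6, use construction 3 if $\ell^{-\theta}\ge(n\ell)^{-\bar\gamma/2}$. Otherwise use construction 1 if $q>2$, and construction 4 if $q<2$. In the last case $n\le\ell^{a+1}$ holds automatically.

If $\ell_n=n^s$, take $\ell=\lceil n^s\rceil$ and a smooth $\varphi$. If $\ell_n=n\Delta_n$, take the indicator and $\ell=\lceil L_1n\Delta_n\rceil$ with $L_1$ large. The trend is then a step function whose jumps are at least $\Delta_n$ apart. The probability of a jump within $\Delta_n$ of $0$ or $1$ is at most $C/L_1$, which can be made smaller than $\varepsilon$. ∎

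### A.5 Proofs of Corollary 2.4 and Theorem 2.7

**Proof of Corollary 2.4.** We have $s=s_1$ if and only if
$$4\beta a\ge a+1\qquad\text{and}\qquad(4\beta-1)\theta\ge2\beta-2\nu(1-\gamma).$$
Let $a\downarrow1$ with $q>2$. Then $\gamma\to1/2$ and $\theta\to3/4$, so the stated conditions are necessary.

For sufficiency we may assume $\nu\le1/4$. The first inequality is strict for $\beta\ge1/2$, so the exceptional case does not occur. Since $\theta\ge3\gamma/2$, the second inequality follows from
$$\tfrac32(4\beta-1)\gamma+2\nu(1-\gamma)-2\beta\ge0 .$$
The left side increases in $\gamma$ and equals $\beta+\nu-3/4$ at $\gamma=1/2$. ∎

**Proof of Theorem 2.7.** The shortened blocks are separated by at least $\ell/\log n$ indices. Since $a>1$ and $\ell\gtrsim b$, the mixing coefficient $\alpha_*$ at this distance is $o(1/b)$.

*Part 1.* Put $\xi_j^\circ=\psi_u(N_j)$. Theorem B.3 replaces these variables by independent copies $\xi_j^*$. In $L^1$, the numerator changes by $O(bu^2\alpha_*)=o(\sqrt b)$, and the squared denominator by $O(bu^4\alpha_*)=o(b)$.

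The means satisfy $\mathbb E\xi_j^*=O(u^{1-q})=o(b^{-1/4})$. Centring the $\xi_j^*$ therefore changes both numerator and denominator by $o_{\mathbb P}(\sqrt b)$.

The products of consecutive centred variables are $1$-dependent martingale differences, once the single cyclic term is dropped. They have bounded moments of some order above $2$, and their variances are bounded below. The sum of their squares, divided by its expectation, therefore tends to $1$ in probability. Theorem B.4 gives the normal limit.

It remains to restore $\zeta=O_{\mathbb P}(b^{-1/2})$. If $|\zeta|\le u/2$, then
$$|\xi_j-\xi_j^\circ+\zeta|\le|\zeta|\,\mathbf 1\{|N_j|>u/2\}.$$
The numerator changes by at most
$$2|\zeta|\Big|\sum_j\xi_j^\circ\Big|+|\zeta|\sum_j\mathbf 1\{|N_j|>u/2\}\big(|\xi^\circ_{j-1}|+|\xi^\circ_{j+1}|\big)+b\zeta^2 .$$
The first sum is $o_{\mathbb P}(b)$ by the coupling, and the second by the Cauchy–Schwarz inequality. The change is thus $o_{\mathbb P}(\sqrt b)$. The denominator changes by at most $2|\zeta|(\sum_j\xi_j^{\circ2})^{1/2}+\sqrt b\,\zeta^2=O_{\mathbb P}(1)$.

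*Part 2.* Put $\eta=b^{-1/4}$, so that $\kappa\asymp\eta$. The bounds (A.5) hold with $\ell^{-a}$ replaced by $\alpha_*$. The proof of (A.6), with lag one, gives
$$\frac1b\sum_j\xi_j\xi_{j+1}\ge\tfrac12\|x\|^2-O_{\mathbb P}(\eta^2+\eta\|x\|).$$
Furthermore, $|\xi_j|\le|x_j|+|\psi_{2u}(N_j)|+|\zeta|$ and
$$\mathbb E\,\psi_{2u}(N_j)^2\psi_{2u}(N_{j+1})^2\le C(1+u^4\alpha_*)\le C .$$
Hence $b^{-1}\sum_j\xi_j^2\xi_{j+1}^2=O_{\mathbb P}(1+u^2\|x\|^2)$. As $u=1/\eta$, it follows that $T_n\to\infty$ whenever $\|x\|/\eta\to\infty$.

By Proposition 3.4, it suffices to show $\|\psi_u\circ f\|_{L^2}/\eta\to\infty$. If $\sup|f|\le u$, this follows from the assumption on $G(\mu_n)$.

Otherwise, take a point where $|f|>u$. Choose an interval of length $c\,b^{1/(2\beta)-1}$ that contains it and lies in one smooth piece. For small $c$, the function $f$ is within $u/8$ of its Taylor polynomial there. Hence $|f|\ge u/4$ on a fixed fraction of the interval, and
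$$\|\psi_u\circ f\|_{L^2}^2\gtrsim u^2b^{1/(2\beta)-1}=\eta^2b^{1/(2\beta)} .\qquad∎$$

## Appendix B: Auxiliary results from the literature

**Theorem B.1** (Rio [16], Theorem 1.1). *Let $X$ and $Y$ be square integrable, and let $\alpha$ be the mixing coefficient of the $\sigma$-fields they generate. With $\mathsf q_X(z)=\inf\{t:\mathbb P(|X|>t)\le z\}$,*
$$|\operatorname{Cov}(X,Y)|\le4\int_0^{\alpha}\mathsf q_X(z)\,\mathsf q_Y(z)\,dz .$$

**Theorem B.2** (Rio [16], Theorem 6.2, for polynomial rates). *Let (A1) and (A2) hold with $p>2$ and $a\ge1$. Put $v=\sum_{i,j\le\ell}|\operatorname{Cov}(e_i,e_j)|$. There is a constant $C=C(M,p,a)$ such that, for all $y>0$ and $r\ge1$,*
$$\mathbb P\Big(\max_{k\le\ell}|e_1+\dots+e_k|\ge4y\Big)\le4\Big(1+\frac{y^2}{rv}\Big)^{-r/2}+C\ell\,r^{q-1}y^{-q}.$$

**Theorem B.3** (Peligrad [14], Theorem 2, for bounded variables). *Let $|\xi_i|\le t$, and let $\alpha_i$ be the mixing coefficient between $\sigma(\xi_1,\dots,\xi_{i-1})$ and $\sigma(\xi_i)$. On an extended probability space there are independent variables $\xi_i^*$, each distributed as $\xi_i$, with $\mathbb E|\xi_i-\xi_i^*|\le Ct\alpha_i$ for an absolute constant $C$.*

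**Theorem B.4** (McLeish [13], Theorem 2.3). *Let $(d_{n,j})$ be a martingale difference array. Suppose that $\max_j|d_{n,j}|\to0$ in $L^2$ and $\sum_jd_{n,j}^2\to1$ in probability. Then $\sum_jd_{n,j}\to\mathcal N(0,1)$ in distribution.*
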